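\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Ann{\operatorname{Ann}}
\def\Ass{\operatorname{Ass}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\def\rank{\operatorname{rank}}
\def\hdeg{\operatorname{hdeg}}
\def\Lotimes{\otimes^{\mathbf L}}
\def\e{\mathrm{e}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\H{\mathrm{H}}
\def\K{\mathrm{K}}

\begin{document}

\title{The modules of homomorphisms versus \\ the homological degrees}
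\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complete Noetherian local ring with infinite residue field. The HomAB conjecture of Dalili and Vasconcelos predicts that the number of generators of $\Hom_A(M,N)$ is bounded by a quadratic polynomial in the homological degrees of $M$ and $N$. We prove that the conjecture holds over $A$ if and only if $A_\p$ is a field for every prime ideal $\p$ with $\dim A/\p=3$. Over all other rings, and so over every ring of dimension at least four, no function of the two degrees gives a bound. For $n$th syzygy modules over a regular local ring we find the exact range of dimensions in which a bound exists, both for this problem and for Vasconcelos' parallel problem on tensor products.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Homological degrees go back to Vasconcelos \cite{V1} and to Doering, Gunston, and Vasconcelos \cite{DGV}. They extend to arbitrary modules the estimates which the multiplicity provides for Cohen-Macaulay modules, such as bounds for numbers of generators, Betti numbers, and Hilbert coefficients. One would like these estimates to survive the basic operations on modules. The aim of this paper is to decide when they survive the formation of $\Hom$.

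We need some notation. Let $(A,\m)$ be a Noetherian local ring with $d=\dim A>0$. As in \cite{GO}, the ring $A$ is complete and $A/\m$ is infinite. We write $\ell_A(M)$, $\mu_A(M)$, and $\e(M)$ for the length, the minimal number of generators, and the multiplicity with respect to $\m$ of a finitely generated $A$-module $M$. The Matlis dual of $\H_\m^j(M)$ is denoted by $M_j$. It is finitely generated and has dimension at most $j$, so that the following recursion makes sense.

\begin{defn}[\cite{V1}]
Let $s=\dim_AM$. The homological degree of $M$ is $\hdeg(M)=\ell_A(M)$ if $s\le 0$, and
$$\hdeg(M)=\e(M)+\sum_{j=0}^{s-1}\binom{s-1}{j}\hdeg(M_j)\qquad\text{if } s>0.$$
When multiplicities are taken with respect to an $\m$-primary ideal $I$, one writes $\hdeg_I(M)$.
\end{defn}

The \emph{HomAB conjecture}, raised by Dalili \cite{D} and developed by Dalili and Vasconcelos \cite{DV}, asserts that there is a quadratic polynomial $f$, depending only on $A$, such that
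$$\mu_A(\Hom_A(M,N))\le f(\hdeg(M),\hdeg(N))$$
for all finitely generated $A$-modules $M$ and $N$. An account is given in \cite[Chapter 4]{V3}, where the case $M=N$ is singled out and other extended degrees are also allowed. The affirmative results known to us concern special classes, such as modules of small dimension, duals, and vector bundles (\cite{D, DV, V3}). For graded modules there are bounds which involve also the degrees of generators or the regularity (\cite{DV, CHH}).

Our first main result settles the conjecture for every $A$.

\begin{thm}\label{thm1}
The following conditions on $A$ are equivalent, where $M$ and $N$ run over the finitely generated $A$-modules.
\begin{itemize}
\item[(1)] There is a constant $c$ with $\mu_A(\Hom_A(M,N))\le c\hdeg(M)\hdeg(N)$.
\item[(2)] $\mu_A(\Hom_A(M,N))$ is bounded by some function of $\hdeg(M)$ and $\hdeg(N)$.
\item[(3)] $\mu_A(\Hom_A(M,M))$ is bounded by some function of $\hdeg(M)$.
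\item[(4)] $A_\p$ is a field for every $\p\in\Spec A$ with $\dim A/\p=3$.
\end{itemize}
Under these conditions there is, for each $i\ge0$, a constant $c_i$ with
$$\mu_A(\Ext^i_A(M,N))\le c_i\hdeg(M)\hdeg(N).$$
\end{thm}

Condition (4) says that either $d\le2$, or $d=3$ and $A$ is generically reduced along its three-dimensional components. Thus the conjecture is true over all reduced rings of dimension three, whatever their depth and singularities, and false over all rings of dimension at least four. Over regular rings the counterexamples can be taken Cohen-Macaulay (Example \ref{ex1}), so no other choice of extended degree repairs the conjecture.

Over a regular ring of any dimension a bound still holds when one of the modules is free on a large open set. The \emph{non-free locus} of $M$ is the set of primes $\p$ such that $M_\p$ is not $A_\p$-free.

\begin{thm}\label{thm2}
Suppose that $A$ is regular. If the non-free locus of $M$ or that of $N$ has dimension at most two, then
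$$\mu_A(\Hom_A(M,N))\le 38\cdot2^d\hdeg(M)\hdeg(N).$$
\end{thm}

In \cite{V2} Vasconcelos posed the parallel problem for $\ell_A(\H^0_\m(M\otimes_AN))$, and obtained bounds for vector bundles and for torsion-free modules over regular rings of dimension three. Our last result solves both problems for syzygy modules of each order.

\begin{thm}\label{thm3}
Suppose that $A$ is regular and let $n\ge1$. Let $M$ and $N$ run over the $n$th syzygy modules.
\begin{itemize}
\item[(1)] $\mu_A(\Hom_A(M,N))$ is bounded by a function of $\hdeg(M)$ and $\hdeg(N)$ if and only if $d\le n+3$.
\item[(2)] $\ell_A(\H^0_\m(M\otimes_AN))$ is bounded by such a function if and only if $d\le 2n+1$.
\end{itemize}
Whenever a bound exists, a constant multiple of $\hdeg(M)\hdeg(N)$ is one.
\end{thm}

For instance, over regular rings the HomAB conjecture holds for torsion-free modules exactly up to dimension four, and for reflexive modules exactly up to dimension five. Our affirmative statements overlap with the earlier ones in small dimension and for vector bundles, and we claim no novelty for those cases.

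The method comes from the comparison of Koszul homology with homological degrees in the paper of Goto and Ozeki \cite{GO}. For a parameter ideal $Q$, the first Euler characteristic $\chi_1(Q;M)=\sum_{i\ge1}(-1)^{i-1}\ell_A(\H_i(Q;M))$ satisfies
$$0\le\chi_1(Q;M)\le\hdeg_Q(M)-\e^0_Q(M).$$
The two inequalities are due to Serre \cite{Se} and to \cite{GhGHOPV} respectively, and \cite{GO} analyzes equality on the right. We apply them to sequences of two elements. The right-hand inequality bounds the Koszul homology of the modules $M_j$ of dimension at most two in terms of $\hdeg(M)$. The left-hand inequality shows that such bounds pass to kernels and cokernels (Proposition \ref{key}), which is not true of homological degrees themselves.

Proposition \ref{key} is a quantitative form of the uniform coherence of local rings of dimension at most two (\cite{Q}). The failure of uniform coherence from dimension three on is a theorem of Goto \cite{G}, and it is the source of our counterexamples for $\Hom$. What we add on this side is that an arbitrary matrix of fixed size can be stored in a module of bounded homological degree.

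Section 2 collects estimates for Koszul homology. Theorem \ref{thm1} is proved in Section 3, and Theorems \ref{thm2} and \ref{thm3} in Section 4. Each of these two sections ends with an example.

From now on the modules under discussion are finitely generated, and complexes are bounded with finitely generated homology. We put $\H^i(X)=\H_{-i}(X)$ and $v=\mu_A(\m)$. We denote by $X^\dagger$ the dual of $X$ with respect to the dualizing complex, normalized so that $\H_j(M^\dagger)=M_j$.

\section{Preliminaries}

We first record what we use about homological degrees.

\begin{fact}\label{fact}
Let $M\ne(0)$ be an $A$-module and $s=\dim_AM$.
\begin{itemize}
\item[(1)] $M_j=(0)$ unless $0\le j\le s$, and $\Supp M=\bigcup_j\Supp M_j$. If $\p\in\Supp M_j$ and $\dim A/\p=j$, then $\p\in\Ass M$.
\item[(2)] $\sum_{j<s}\hdeg(M_j)\le\hdeg(M)=\hdeg(M/\H^0_\m(M))+\ell_A(\H^0_\m(M))$.
\item[(3)] If $\H^0_\m(M)=(0)$, then $\hdeg(M/aM)\le\hdeg(M)$ for some $M$-regular element $a\in\m$.
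\item[(4)] If an ideal $Q\subseteq\m$ generates a reduction of the maximal ideal of $A/\Ann M$, then $\ell_A(M/QM)\le\hdeg(M)$. In particular $\mu_A(M)\le\hdeg(M)$.
\end{itemize}
\end{fact}

\begin{proof}
Assertion (1) is a standard consequence of local duality, and the inequality in (2) follows from the definition. For the equality in (2) and for (3), see \cite[Lemmas 2.4 and 2.6]{GO}. In (4) we may assume that $\Ann M=(0)$ and $s>0$. Let $Q'\subseteq Q$ be a minimal reduction of $\m$. The upper bound for $\chi_1(Q';M)=\ell_A(M/Q'M)-\e^0_{Q'}(M)$ (\cite[Proposition 3.2]{GO}) reads $\ell_A(M/Q'M)\le\hdeg_{Q'}(M)$. Since $Q'$ is a reduction of $\m$, we have $\hdeg_{Q'}(M)=\hdeg(M)$.
\end{proof}

\begin{defn}
For a finite sequence $\underline a$ in $\m$, with Koszul complex $\K(\underline a)$, and a complex $X$ we put
$$h(\underline a;X)=\sum_i\ell_A(\H_i(\K(\underline a)\otimes_AX))\in\mathbb N\cup\{\infty\}.$$
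When $\underline a$ minimally generates $\m$, this number is denoted by $\beta(X)$.
\end{defn}

For a module we have $\mu_A(M)\le h(\underline a;M)$. If $A$ is regular, $\beta(X)$ is the total rank of the minimal free resolution of $X$.

\begin{lem}\label{formal}
Let $\underline a=a_1,\ldots,a_r$ and $\underline b=b_1,\ldots,b_s$ be sequences in $\m$.
\begin{itemize}
\item[(1)] $h(\underline a;-)$ is invariant under shifts, additive on direct sums, and subadditive on exact triangles. In particular $h(\underline a;X)\le\sum_ih(\underline a;\H_i(X))$.
\item[(2)] $h(\underline a;X^\dagger)=h(\underline a;X)$.
\item[(3)] If $\m^t\subseteq(\underline a)$, then $h(\underline a;X)\le2^rt^sh(\underline b;X)$. In particular $\beta(X)\le2^vh(\underline b;X)$.
\end{itemize}
\end{lem}

\begin{proof}
The long exact sequence gives (1). Up to a shift, $\K(\underline a)\otimes X^\dagger$ is $(\K(\underline a)\otimes X)^\dagger$. Since $\dagger$ is Matlis duality on complexes with homology of finite length, (2) follows.

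For (3) let $Y=\K(\underline a,b_1,\ldots,b_{j-1})\otimes X$. Its homology is killed by $(\underline a)$, hence by $b_j^t$. So
$$\ell_A(\H_i(Y))\le t\,\ell_A(\H_i(Y)/b_j\H_i(Y))\le t\,\ell_A(\H_i(\K(b_j)\otimes Y)).$$
Therefore $h(\underline a;X)\le t^sh(\underline a,\underline b;X)$, while $h(\underline a,\underline b;X)\le2^rh(\underline b;X)$ by (1).
\end{proof}

The next estimate is the bound for Betti numbers of \cite{DGV}. Its proof is short.

\begin{lem}\label{betti}
$\beta(M)\le2^v\hdeg(M)$ for every $A$-module $M$.
\end{lem}

\begin{proof}
Since $\beta(A/\m)=2^v$, this holds for modules of finite length. We use induction on $\dim_AM$. By Fact \ref{fact} (2) we may assume that $\H^0_\m(M)=(0)$. Take $a$ as in Fact \ref{fact} (3). It kills the Koszul homology defining $\beta(M)$, so that $2\beta(M)=\beta(M/aM)\le2^v\hdeg(M)$.
\end{proof}

Let $Z=\mathrm V(\mathfrak b)$ be a non-empty closed subset of $\Spec A$. We say that a pair $x,y\in\m$ is \emph{adapted to} $Z$ if it generates a reduction of the maximal ideal of $A/\mathfrak b$. This depends only on $Z$, and the pair is then adapted to every non-empty closed subset of $Z$. As $A/\m$ is infinite, an adapted pair exists whenever $\dim Z\le2$. Once a pair has been chosen, we write
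$$\rho(X)=h(x,y;X),\qquad h_i(M)=\ell_A(\H_i(x,y;M)).$$
If $h_0(M)<\infty$, Serre's inequalities $\chi\ge0$ and $\chi_1\ge0$ (\cite{Se}; see also \cite[Section 4.7]{BH}) read
$$h_2(M)\le h_1(M)\le h_0(M)+h_2(M).\eqno(\sharp_1)$$

\begin{lem}\label{rho}
Let $x,y$ be adapted to $Z$ and let $M$ be an $A$-module.
\begin{itemize}
\item[(1)] If $\Supp M\subseteq Z$, then $\rho(M)\le4\hdeg(M)$.
\item[(2)] Let $t\ge\dim_AM$ be an integer. If $\Supp M_j\subseteq Z$ for all $j<t$, then $\sum_{j<t}\rho(M_j)\le12\hdeg(M)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $M\neq(0)$.

(1) By Fact \ref{fact} we have $h_0(M)\le\hdeg(M)$ and $h_2(M)\le\ell_A(\H^0_\m(M))\le\hdeg(M)$. Now use $(\sharp_1)$.

(2) Let $s=\dim_AM$. By (1) and Fact \ref{fact} (2), $\sum_{j<s}\rho(M_j)\le4\hdeg(M)$, which settles the case $t=s$. If $t>s$, then $\Supp M\subseteq Z$. Truncating $M^\dagger$ and using Lemma \ref{formal}, we get $\rho(M_s)\le\rho(M)+\sum_{j<s}\rho(M_j)\le8\hdeg(M)$.
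\end{proof}

Over a regular local ring $P$ we write $X^\vee=\RHom_P(X,P)$ and $M^*=\Hom_P(M,P)$. We define $C_M$ by the truncation triangle
$$M^*\to M^\vee\to C_M\to.\eqno(\sharp_2)$$
Thus $\H^i(C_M)=\Ext^i_P(M,P)\cong M_{\dim P-i}$ for $i>0$, and $\H^i(C_M)=(0)$ for $i\le0$. The following is a form of the Auslander-Bridger sequence \cite{AB}.

\begin{lem}\label{AB}
For all $P$-modules $M$ and $N$ there is an exact sequence
$$M^*\otimes_PN\to\Hom_P(M,N)\to\H^0(C_M\Lotimes_PN)\to0.$$
\end{lem}

\begin{proof}
Tensor $(\sharp_2)$ with $N$, and note that $M^\vee\Lotimes_PN\cong\RHom_P(M,N)$ and $\H^1(M^*\Lotimes_PN)=(0)$.
\end{proof}

\section{Relation between the numbers of generators and the homological degrees}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{thm1} are obvious. The rest of that theorem is contained in the following statement, which is the goal of this section.

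\begin{thm}\label{main1}
Let $\Lambda=\{\p\in\Spec A\mid\dim A/\p=3\}$.
\begin{itemize}
\item[(1)] Suppose that $A_\p$ is a field for all $\p\in\Lambda$. Then for each $i\ge0$ there is a constant $c_i$ such that $\mu_A(\Ext_A^i(M,N))\le c_i\hdeg(M)\hdeg(N)$ for all $M$ and $N$.
\item[(2)] Otherwise there is a family of $A$-modules $M$ on which $\hdeg(M)$ is bounded and $\mu_A(\Hom_A(M,M))$ is not.
\end{itemize}
\end{thm}

Everything rests on the following consequence of $\chi_1\ge0$.

\begin{prop}\label{key}
For every pair $x,y\in\m$ and every complex $X$ we have
$$\sum_q\rho(\H_q(X))\le3\rho(X).$$
\end{prop}

\begin{proof}
We may assume that $\rho(X)<\infty$. The support of $\K(x,y)\otimes X$ is $\mathrm V(x,y)\cap\Supp X$, so all $\rho(\H_q(X))$ are finite. The spectral sequence
$$E^2_{p,q}=\H_p(x,y;\H_q(X))\Longrightarrow\H_{p+q}(\K(x,y)\otimes X)$$
has three columns, and its only differentials are the maps $\partial_q:E^2_{2,q}\to E^2_{0,q+1}$. The middle column survives, whence $\sum_qh_1(\H_q(X))\le\rho(X)$. By $(\sharp_1)$ the image of $\partial_q$ has length at most $h_2(\H_q(X))\le h_1(\H_q(X))$. Therefore
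$$\sum_q\rho(\H_q(X))=\rho(X)+2\sum_q\ell_A(\operatorname{Im}\partial_q)\le3\rho(X).$$
\end{proof}

\begin{cor}\label{five}
If $U'\to U\to V\to W\to W'$ is an exact sequence of modules, then
$\rho(V)\le3\{\rho(U')+\rho(U)+\rho(W)+\rho(W')\}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} to the two-term complexes $U'\to U$ and $W\to W'$.
\end{proof}

The next result lets us neglect homology which is killed by a fixed element.

\begin{prop}\label{delta}
Let $\delta\in\m$ with $\dim A/\delta A\le2$. There is a constant $c$, depending only on $A$ and $\delta$, with the following property. If $x,y$ is adapted to $\mathrm V(\delta)$, and $U\to V\to W$ is a complex of modules whose middle homology $H$ is killed by $\delta$, then
$$\mu_A(H)\le\rho(H)\le c\,\{\beta(U)+\beta(V)+\beta(W)\}.$$
\end{prop}

\begin{proof}
Let $X$ be the given complex, placed in homological degrees $2,1,0$, and let $Y=\K(\delta)\otimes X$. Put $t=\hdeg(A/\delta A)$. Fact \ref{fact} (4) gives $\m^t\subseteq(\delta,x,y)$, so by Lemma \ref{formal}
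$$\rho(Y)=h(\delta,x,y;X)\le8t^v\{\beta(U)+\beta(V)+\beta(W)\}.$$
Since $\delta H=(0)$, the long exact sequence yields a surjection $\H_2(Y)\to H$ and an injection $H\to\H_1(Y)$. Let $g:\H_2(Y)\to\H_1(Y)$ be their composite. Proposition \ref{key}, applied first to $Y$ and then to the two-term complex $g$, gives $\rho(\H_2(Y))+\rho(\H_1(Y))\le3\rho(Y)$ and $\rho(\Ker g)\le9\rho(Y)$. As $H\cong\H_2(Y)/\Ker g$, we get $\rho(H)\le12\rho(Y)$.
\end{proof}

To pass from regular rings to domains we use the classical averaging argument with the Noether different.

\begin{lem}\label{different}
Let $B$ be a complete local domain. There are a complete regular local subring $P$ with the same residue field, over which $B$ is finite, and an element $0\ne\gamma\in P$ with the following property. For all $B$-modules $U$ and $V$ there is a $P$-linear map $\pi:\Hom_P(U,V)\to\Hom_B(U,V)$ such that $\pi(g)=\gamma g$ whenever $g$ is $B$-linear.
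\end{lem}

\begin{proof}
We can choose $P$ so that the extension of fraction fields is separable. This is Cohen's structure theorem if the fraction field of $B$ has characteristic zero, and the Cohen-Gabber theorem (\cite{GaO, KS}) otherwise. Let $\Delta$ be the kernel of the multiplication $B\otimes_PB\to B$. It is finitely generated. Clearing denominators in the separability idempotent, we therefore find an element $\sum_lb_l\otimes b_l'$ of $B\otimes_PB$ which kills $\Delta$ and for which $\gamma=\sum_lb_lb_l'$ is a non-zero element of $P$. Put $\pi(g)(u)=\sum_lb_lg(b_l'u)$.
\end{proof}

For assertion (2) we need the following form of Goto's theorem \cite{G}. We deduce it from Proposition \ref{delta} and an example of Buchsbaum and Eisenbud \cite{BE}.

\begin{lem}\label{wild}
Let $B$ be a three-dimensional complete local domain with infinite residue field. Then $\mu_B(\Ker\varphi)$ is unbounded as $\varphi$ runs over the $B$-linear maps $B^4\to B$.
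\end{lem}

\begin{proof}
Let $P\subseteq B$ be as in Lemma \ref{different}, with regular system of parameters $u_1,u_2,u_3$, and let $m\ge1$. Consider the alternating matrix of size $2m+1$ whose non-zero entries above the diagonal are as follows. The entry $(i,i+1)$ is $u_1$ for odd $i$ and $u_2$ for even $i$, and the entry $(i,2m+2-i)$ is $u_3$ for $1\le i\le m$. Let $J$ be the ideal of its Pfaffians of order $2m$.

The Pfaffian omitting the last index is $\pm u_1^m$. Indeed, if we expand alternately along the smallest and the largest remaining index, only one non-zero entry is available at each step. By symmetry, the Pfaffian omitting the first index is $\pm u_2^m$. The one omitting $m+1$ is $\pm u_3^m$ modulo $(u_1,u_2)$. Hence $J$ has height three. By \cite[Theorem 2.1]{BE}, the ring $P/J$ is Gorenstein and $\mu_P(J)=2m+1$.

Take a parameter ideal $I=(a_1,a_2,a_3)\subseteq J$. The module $[I:J]/I$ is the canonical module of $P/J$, so it is isomorphic to $P/J$. If $a_4$ represents a generator, then $I:a_4=J$. Let $\psi=(a_1,a_2,a_3,a_4):P^4\to P$. The last coordinate maps $\Ker\psi$ onto $J$, so $\mu_P(\Ker\psi)\ge2m+1$.

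Let $\varphi=B\otimes_P\psi$ and $\nu=\mu_P(\Ker\varphi)$. Fix, independently of $m$, a $P$-linear map $\lambda:B\to P$ such that $\delta=\lambda(1)$ is a non-zero non-unit. It induces a map $\Ker\varphi\to\Ker\psi$ whose image contains $\delta\Ker\psi$. We thus obtain a complex $P^\nu\to P^4\to P$ whose middle homology is killed by $\delta$. Proposition \ref{delta} over $P$ gives $2m+1\le\nu+c(\nu+5)$ with $c$ independent of $m$. Since $\nu\le\mu_P(B)\mu_B(\Ker\varphi)$, the lemma follows.
\end{proof}

With these preparations we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{main1}]
(1) The hypothesis forces $d\le3$, since otherwise $\Lambda$ would contain a non-minimal prime. For each $\p\in\Lambda$ choose $\varepsilon_\p\in\m\setminus\p$ with $\varepsilon_\p\p=(0)$. Then $\varepsilon_\p$ belongs to all the other members of $\Lambda$. Apply Lemma \ref{different} to $A/\p$, and let $\gamma_\p\in A$ be a lift of the resulting element $\gamma$. Put
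$$\varepsilon=\sum_{\p\in\Lambda}\varepsilon_\p,\qquad\delta=\varepsilon\sum_{\p\in\Lambda}\varepsilon_\p\gamma_\p.$$
No member of $\Lambda$ contains $\delta$, so $\dim A/\delta A\le2$. (If $d\le2$, then $\Lambda=\emptyset$ and $\delta=0$.) These data depend only on $A$.

Now let $M$, $N$, and $i$ be given. We write $a\preceq b$ if $a\le cb$ for a constant $c$ depending only on $A$ and $i$. Choose $x,y$ adapted to
$$Z=\mathrm V(\delta)\cup\bigcup_{j\le2}(\Supp M_j\cup\Supp A_j).$$
The pair depends on $M$, but none of our constants depends on the pair. For an $A$-module $U$ we put
$$\|U\|=\beta(U)+\sum_{j\le2}\rho(U_j).$$
Let $L=\Omega^iM$ be the $i$th syzygy in the minimal free resolution of $M$. Since $\Ext^i_A(M,N)$ is a quotient of $\Hom_A(L,N)$, it suffices to bound the number of generators of the latter.

\begin{claim}\label{c1}
$\|L\|\preceq\hdeg(M)$ and $\|\Omega L\|\preceq\hdeg(M)$.
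\end{claim}

\noindent{\it Proof of Claim \ref{c1}.}
We have $\|M\|\preceq\hdeg(M)$ by Lemmas \ref{betti} and \ref{rho} (2). It remains to see that $\|\Omega U\|\preceq\|U\|$ for every module $U$. Take an exact sequence $0\to\Omega U\to A^r\to U\to0$ with $r=\mu_A(U)\le\beta(U)$. Then $\beta(\Omega U)\le r\beta(A)+\beta(U)$. For $j\le2$ we apply Corollary \ref{five} to
$$U_j\to(A_j)^r\to(\Omega U)_j\to U_{j-1}\to(A_{j-1})^r,$$
and use $\rho(A_j)\le4\hdeg(A_j)$. This proves the claim.

\begin{claim}\label{c2}
For every $A$-module $U$ and every $\p\in\Lambda$ we have $\beta(U/\p U)\preceq\beta(U)$ and $\|U/\p U\|\preceq\|U\|$.
\end{claim}

\noindent{\it Proof of Claim \ref{c2}.}
Let $\widetilde A=\bigoplus_{\p\in\Lambda}A/\p$ and $\widetilde U=\widetilde A\otimes_AU$. Since $U/\p U$ is a direct summand of $\widetilde U$, it is enough to treat $\widetilde U$. The elements $\varepsilon_\p$ define a map $\eta:\widetilde A\to A$. Its composites with the natural map $A\to\widetilde A$, in either order, are multiplication by $\varepsilon$. Hence $\delta$ kills the kernel and the cokernel of $\eta\otimes U:\widetilde U\to U$.

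Fix a presentation $A^a\to A^b\to\widetilde A\to0$. That kernel and that cokernel are the middle homology modules of $U^a\to U^b\to U$ and of $U^b\to U\to0$. By Proposition \ref{delta} the cone $T$ of $\eta\otimes U$ satisfies $\rho(T)\preceq\beta(U)$. Therefore
$$\beta(\widetilde U)\le\beta(U)+2^v\rho(T)\preceq\beta(U).$$
Moreover $\sum_j\rho(\H_j(T^\dagger))\le3\rho(T)$ by Proposition \ref{key} and Lemma \ref{formal} (2). Applying Corollary \ref{five} to the exact sequences
$$\H_j(T^\dagger)\to U_j\to\widetilde U_j\to\H_{j-1}(T^\dagger)\to U_{j-1}\qquad(j\le2),$$
we obtain $\|\widetilde U\|\preceq\|U\|$. This proves the claim.

\medskip

Let $\p\in\Lambda$. We set $B=A/\p$, $\overline L=L/\p L$, and $\overline N=N/\p N$, and let $P\subseteq B$ be the regular subring chosen above.

\begin{claim}\label{c3}
$\mu_P(\Hom_P(\overline L,\overline N))\preceq\hdeg(M)\hdeg(N)$.
\end{claim}

\noindent{\it Proof of Claim \ref{c3}.}
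The previous claims and Lemma \ref{betti} give $\|\overline L\|\preceq\hdeg(M)$ and $\beta(\overline N)\preceq\hdeg(N)$. Form $C=C_{\overline L}$ over $P$, using a finite injective resolution of $P$. Then $C$ is a complex of $B$-modules, hence of $A$-modules, with homology $\overline L_0,\overline L_1,\overline L_2$. So $\rho(C)\le\|\overline L\|$. We also have $\Hom_P(\overline L,P)\cong\overline L_3$, and Lemma \ref{formal} gives
$$\mu_A(\overline L_3)\le\beta(\overline L_3)\le\beta(\overline L^{\,\dagger})+\sum_{j\le2}\beta(\overline L_j)\le2^v\|\overline L\|.$$

Let $G$ be the minimal $P$-free resolution of $\overline N$. Its total rank is $r=h(u_1,u_2,u_3;\overline N)$, where $u_1,u_2,u_3$ is a regular system of parameters of $P$. Lemma \ref{formal} (3), applied over $B$, shows that $r\preceq\beta(\overline N)$. The complex $C\otimes_PG$ of $A$-modules is filtered by $r$ shifts of $C$. Hence Proposition \ref{key} gives
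$$\mu_A(\H^0(C\otimes_PG))\le3\rho(C\otimes_PG)\le3r\|\overline L\|.$$
Since $\mu_P(U)\le\mu_P(B)\mu_A(U)$ for every $B$-module $U$, the claim follows from Lemma \ref{AB}.

\medskip

Let $H=\Hom_A(L,N)$. Multiplication by $\varepsilon_\p$ induces a map $\overline N\to N$. Composition with this map and with $L\to\overline L$ defines an $A$-linear map $\theta:\Hom_B(\overline L,\overline N)\to H$. Let $\pi$ be as in Lemma \ref{different}. Let $H'$ be the $A$-submodule of $H$ generated by the images of the maps $\theta\pi$, for all $\p\in\Lambda$. By Claim \ref{c3}, $H'$ has $m\preceq\hdeg(M)\hdeg(N)$ generators. If $f\in H$ induces $\overline f:\overline L\to\overline N$, then $\theta\pi(\overline f)=\varepsilon_\p\gamma_\p f$. Therefore $\delta H\subseteq H'$.

By Claim \ref{c1} there is a presentation $A^{b_1}\to A^{b_0}\to L\to0$ with $b_0,b_1\preceq\hdeg(M)$. The module $H/H'$ is the middle homology of a complex $A^m\to N^{b_0}\to N^{b_1}$. Proposition \ref{delta} and Lemma \ref{betti} now yield
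$$\mu_A(H)\le m+\mu_A(H/H')\preceq m+(b_0+b_1)\beta(N)\preceq\hdeg(M)\hdeg(N).$$

(2) Take $\p\in\Lambda$ such that $A_\p$ is not a field, and put
$$B=A/\p,\qquad E=A/\p^{(2)},\qquad Y=\p/\p^{(2)}.$$
Then $Y\ne(0)$ by Nakayama's lemma. Because $\p^{(2)}$ is $\p$-primary, we have $\Ass Y=\{\p\}$ and $(0):_E\p=Y$. By Fact \ref{fact} (1) the modules $B_j$ and $Y_j$ with $j\le2$ have dimension at most one. Choose $0\ne b\in B$ which kills $B_0$, $B_1$, and $B_2$. For a linear map $\varphi:B^4\to B$ we define
$$N=\{(u,w)\in E\oplus B^4\mid\overline u=b\varphi(w)\},\qquad M=B\oplus N,$$
where $\overline u$ is the image of $u$ in $B$. Then
$$\Hom_A(B,N)\cong(0):_N\p=Y\oplus\Ker\varphi.\eqno(\sharp_3)$$
This is a direct summand of $\Hom_A(M,M)$. By Lemma \ref{wild}, $\mu_A(\Hom_A(M,M))$ is unbounded as $\varphi$ varies.

The exact sequence $0\to Y\to N\to B^4\to0$ is the pull-back of $0\to Y\to E\to B\to0$ along $b\varphi$. Its connecting map $\H^j_\m(B^4)\to\H^{j+1}_\m(Y)$ therefore factors through $\H^j_\m(b\varphi)$, which is zero for $j\le2$. Taking Matlis duals, we get exact sequences
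$$0\to(B_j)^5\to M_j\to Y_j\qquad(j\le2).$$
A module $U$ of dimension at most one has
$$\hdeg(U)=\ell_A(\H^0_\m(U))+\sum_{\dim A/\mathfrak q=1}\ell_{A_{\mathfrak q}}(U_{\mathfrak q})\,\e(A/\mathfrak q).$$
By left exactness, $\hdeg(M_j)\le5\hdeg(B_j)+\hdeg(Y_j)$ for $j\le2$. The modules $M$, $B$, and $Y$ have dimension three, and $\e(M)=5\e(B)+\e(Y)$. Thus $\hdeg(M)\le5\hdeg(B)+\hdeg(Y)$ for every $\varphi$.
\end{proof}

In the simplest case the construction looks as follows.

\begin{ex}\label{ex1}
Let $P=k[[X,Y,Z]]$ over an infinite field $k$, and let $A=P[[W]]$. For $m\ge1$ let $\psi:P^4\to P$ be the map in the proof of Lemma \ref{wild}. Make $N=P\oplus P^4$ into an $A$-module by $W\cdot(u,w)=(\psi(w),0)$, and let $M=A/(W)$. Then:
\begin{itemize}
\item[(1)] $M$ and $N$ are Cohen-Macaulay of dimension three, with $\e(M)=1$ and $\e(N)=5$.
\item[(2)] $\mu_A(\Hom_A(M,N))\ge2m+2$.
\end{itemize}
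Every extended degree in the sense of \cite{DGV} equals the multiplicity on Cohen-Macaulay modules. Hence none of them bounds $\mu_A(\Hom_A(M,N))$.
\end{ex}

\begin{proof}
Both modules are $P$-free and killed by $W^2$, which gives (1). Assertion (2) follows from $(0):_NW=P\oplus\Ker\psi$.
\end{proof}

\section{The syzygy modules versus the homological degrees}

In this section $A$ is regular, so that $v=d$. We use the notation of $(\sharp_2)$ with $P=A$. The functor $\vee$ is a shift of $\dagger$, and dualizing $(\sharp_2)$ gives a triangle
$$C_M^\vee\to M\to(M^*)^\vee\to.\eqno(\sharp_4)$$
Replacing $Y$ by its minimal free resolution, we see that $\rho(X\Lotimes_AY)\le\rho(X)\beta(Y)$ for all complexes $X$ and $Y$ with $\rho(X)<\infty$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\beta(C_M)\le2^d\hdeg(M)$. If $\dim_AM=d$, this follows from Lemma \ref{betti} for the modules $M_j$ with $j<d$, together with Fact \ref{fact} (2). Otherwise $C_M=M^\vee$, and it follows from Lemma \ref{betti} for $M$. Consequently
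$$\mu_A(M^*\otimes_AN)\le\{\beta(M)+\beta(C_M)\}\mu_A(N)\le2\cdot2^d\hdeg(M)\hdeg(N).$$
By Lemma \ref{AB} it is enough to show that $H=\H^0(C_M\Lotimes_AN)$ has at most $36\cdot2^d\hdeg(M)\hdeg(N)$ generators.

Suppose that the non-free locus of $M$ has dimension at most two, and choose $x,y$ adapted to its union with $\{\m\}$. This set contains $\Supp M_j$ for all $j<d$, so $\rho(C_M)\le12\hdeg(M)$ by Lemma \ref{rho} (2). Proposition \ref{key} gives $\mu_A(H)\le3\rho(C_M)\beta(N)$, and we conclude by Lemma \ref{betti}.

Suppose instead that the non-free locus of $N$ has dimension at most two. In the same way we choose $x,y$ with $\rho(C_N^\vee)=\rho(C_N)\le12\hdeg(N)$. Tensoring the triangle $(\sharp_4)$ for $N$ with $C_M$, we obtain
$$C_M\Lotimes_AC_N^\vee\to C_M\Lotimes_AN\to\RHom_A(N^*,C_M)\to.$$
The third term has cohomology only in positive degrees. Hence $H\cong\H^0(C_M\Lotimes_AC_N^\vee)$, and Proposition \ref{key} gives $\mu_A(H)\le3\rho(C_N^\vee)\beta(C_M)$, as required.
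\end{proof}

We turn to tensor products. For $n=1$ and $d\le3$, a bound of the following kind is in \cite{V2}.

\begin{prop}\label{tensor}
Let $n\ge1$ and $d\le2n+1$. If $M$ and $N$ are $n$th syzygy modules, then
$$\ell_A(\H^0_\m(M\otimes_AN))\le2^d\hdeg(M)\hdeg(N).$$
\end{prop}

\begin{proof}
We may assume that $M$ and $N$ are non-zero, hence of dimension $d$. If $M$ is an $n$th syzygy of $U$, then $\H^a(C_M)\cong\Ext_A^{a+n}(U,A)$ for $a>0$, and this module has grade at least $a+n$. So $C_M$ has cohomology only in degrees $1\le a\le d-n$, and $\H^{d-n}(C_M)$ has finite length. Moreover $C_M^\vee$ has cohomology only in degrees $\ge n$. The same is true for $N$. Consider
$$W=C_M^\vee\Lotimes_AC_N^\vee\cong\RHom_A(C_M,C_N^\vee).$$
Its cohomology lies in degrees $\ge2n-d\ge-1$, and on the punctured spectrum in degrees $\ge0$. Thus $\H^{-1}(W)$ has finite length, and $\H^0_\m(W)\cong\H^0_\m(\H^0(W))$.

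From $(\sharp_4)$ we obtain an exact sequence and a triangle
$$0\to\H^0(C_M^\vee\Lotimes_AN)\to M\otimes_AN\to\Hom_A(M^*,N),$$
$$W\to C_M^\vee\Lotimes_AN\to\RHom_A(N^*,C_M^\vee)\to.$$
The module $\Hom_A(M^*,N)$ is torsion-free, and $\RHom_A(N^*,C_M^\vee)$ has cohomology only in positive degrees. Therefore $\H^0_\m(M\otimes_AN)\cong\H^0_\m(W)$. By local duality this is the Matlis dual of $\H^d(C_M\Lotimes_AC_N)$. Filtering $C_M$ and $C_N$ by their truncations, we get
$$\ell_A(\H^0_\m(M\otimes_AN))\le\sum_{1\le a,b\le d-n}\ell_A(\Tor^A_{a+b-d}(M_{d-a},N_{d-b})).$$
In a non-zero term we have $a+b\ge d\ge2(d-n)-1$, so $a=d-n$ or $b=d-n$. One of the two modules then has finite length, and by Lemma \ref{betti} the term is at most $2^d\hdeg(M_{d-a})\hdeg(N_{d-b})$. Fact \ref{fact} (2) completes the proof.
\end{proof}

The examples which show that our ranges are sharp are syzygies of Cohen-Macaulay modules.

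\begin{lem}\label{syz}
Let $U$ be a Cohen-Macaulay $A$-module of dimension $s$, and let $1\le n<d-s$. Then $\hdeg(\Omega^nU)\le2^{d+1}\e(U)$.
\end{lem}

\begin{proof}
The module $M=\Omega^nU$ has dimension $d$, and $\Ext^i_A(M,A)\cong\Ext_A^{n+i}(U,A)$ for $i>0$. So the only non-zero $M_j$ with $j<d$ is $M_{s+n}\cong U_s$, which is Cohen-Macaulay of multiplicity $\e(U)$. Hence $\hdeg(M)=\rank M+\binom{d-1}{s+n}\e(U)$. Finally $\rank M\le\beta(U)\le2^d\e(U)$ by Lemma \ref{betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) An $n$th syzygy module is free at all primes of height at most $n$. If $d\le n+3$, its non-free locus has dimension at most two, and Theorem \ref{thm2} applies.

Let $d\ge n+4$. Choose a regular quotient ring $A'$ of $A$ of dimension four, and let $\p$ be the ideal of $A'$ generated by one regular parameter. We carry out the construction in the proof of Theorem \ref{main1} (2) for $A'$ and $\p$. Here $B=A'/\p$ is regular and $Y\cong B$. By $(\sharp_3)$ we obtain Cohen-Macaulay modules $U$ of dimension three and multiplicity five for which $\mu_A(\Hom_A(B,U))$ is unbounded.

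Let $M=\Omega^nB$ and $N=\Omega^nU$, the syzygies being taken over $A$. Their homological degrees are bounded by Lemma \ref{syz}. Since $d-3-n>0$, the functor $\Ext_A^{d-3-n}(-,A)$ gives an $A$-linear map
$$\Hom_A(M,N)\to\Hom_A(\Ext^{d-3}_A(U,A),\Ext_A^{d-3}(B,A))\cong\Hom_A(B,U),$$
where the isomorphism is the duality for Cohen-Macaulay modules of dimension three. This map is surjective, because every homomorphism $B\to U$ lifts to the free resolutions. Hence $\mu_A(\Hom_A(M,N))$ is unbounded.

(2) By Proposition \ref{tensor} only the case $d\ge2n+2$ remains. Let $u_1,\ldots,u_d$ be a regular system of parameters of $A$. For $m\ge1$ consider the discrete valuation rings
$$U=A/(u_1,\ldots,u_{d-1}),\qquad V=A/(u_1,\ldots,u_{d-2},u_{d-1}-u_d^m).$$
By Lemma \ref{syz} the modules $M=\Omega^nU$ and $N=\Omega^nV$ have homological degree at most $2^{d+1}$. The module $\Tor^A_{2n}(U,V)$ is the $2n$th Koszul homology of the sequence $0,\ldots,0,u_d^m$ of length $d-1$ on $U$. So its length is $m\binom{d-2}{2n}\ge m$. It is isomorphic to $\Tor^A_1(\Omega^{n-1}U,N)$, which embeds in $M\otimes_AN$. Therefore $\ell_A(\H^0_\m(M\otimes_AN))\ge m$.
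\end{proof}

Our final example shows that a quadratic bound fails even for graded Cohen-Macaulay modules generated in degree zero.

\begin{ex}
Let $P=k[[X_1,\ldots,X_5]]$ and $A=P[[W]]$. For $b\ge1$ let $\psi:P^{b+4}\to P^b$ be given by the matrix whose $i$th row has $X_1,\ldots,X_5$ in the columns $i,\ldots,i+4$ and zeros elsewhere. Let $M=A/(W)$, and let $N=P^b\oplus P^{b+4}$ with $W\cdot(u,w)=(\psi(w),0)$. Then:
\begin{itemize}
\item[(1)] $M$ and $N$ are completions of graded Cohen-Macaulay modules generated in degree zero, with $\hdeg(M)=1$ and $\hdeg(N)=2b+4$.
\item[(2)] $\mu_A(\Hom_A(M,N))=b+\binom{b+4}{3}$.
\end{itemize}
\end{ex}

\begin{proof}
Both modules are $P$-free and killed by $W^2$, and the entries of $\psi$ are linear. This gives (1). The matrix has rank $b$ at every non-maximal prime of $P$, so its maximal minors generate an ideal of grade five. The Buchsbaum-Rim complex \cite{BR} is therefore a minimal free resolution of the cokernel of $\psi$, and $\mu_P(\Ker\psi)=\binom{b+4}{b+1}$. Since $\Hom_A(M,N)\cong P^b\oplus\Ker\psi$, assertion (2) follows.
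\end{proof}

\end{document}
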